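\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\M}{{\mathbb{M}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\begin{document}
\begin{frontmatter}
\title{On Ando's norm inequalities for arbitrary concave and convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando's inequality $|||f(A)-f(B)|||\le|||f(|A-B|)|||$ holds for positive semidefinite
matrices and non-negative operator monotone functions. Audenaert and Aujla showed that it
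fails for ordinary concave functions, and recovered it under the hypothesis
$A\ge\|B\|_\infty$. We determine what is true without that hypothesis.

In the Frobenius norm the inequality holds for every non-negative concave function, and
its reverse for every non-negative convex function vanishing at $0$. Up to scaling, no
other unitarily invariant norm has either property. For general unitarily invariant norms
on $n\times n$ matrices the inequality holds with the factor $\max(K_n,1.885)$, where
$K_n\sim\pi^{-1}\log n$ is the norm of triangular truncation. This is exactly the best
constant when $n\ge50$. For the Schatten $p$-norm the best dimension-free constant has
order $p^2/(p-1)$.

We also extend the eigenvalue inequality of Audenaert and Aujla to all pairs in the
spectral order, and answer their question on matrix convex functions of order $n$.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
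\section{Introduction}
A non-negative concave function $f$ on $[0,\infty)$ serves as its own modulus of
continuity: for all $a,b\ge0$,
$$
|f(a)-f(b)|\le f(|a-b|).
$$
A non-negative convex function $g$ with $g(0)=0$ obeys the opposite inequality.
The natural matrix versions of these facts, for positive semidefinite $A,B$ and a
unitarily invariant norm, are
\begin{align}
|||f(A)-f(B)|||&\le|||f(|A-B|)|||,\label{eq:f}\\
|||g(A)-g(B)|||&\ge|||g(|A-B|)|||.\label{eq:g}
\end{align}
Ando \cite{ando} proved them for operator monotone $f$ and operator convex $g$.

The companion inequalities for sums extend to all concave and convex functions
\cite{BU,kosem}. Audenaert and Aujla \cite{AA} discovered that (\ref{eq:f}) and
(\ref{eq:g}) do not, even if $A\ge B$. Their positive result
\cite[Theorem 1]{AA} is that, for non-negative concave $f$ and all $k$,
\begin{equation}\label{eq:AA}
A\ge\|B\|_\infty\quad\Longrightarrow\quad
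\lambda_k(f(A)-f(B))\le\lambda_k(f(A-B)).
\end{equation}
The hypothesis is strong, as it places the whole spectrum of $A$ above that of $B$.

In Section \ref{sec:eig} we weaken this hypothesis to the spectral order. In Section
\ref{sec:norms}, which states the main results, we drop it altogether. We find that
(\ref{eq:f}) and (\ref{eq:g}) hold without any loss in the Frobenius norm, and only
there. For the other norms we identify the factor that has to be paid: its exact value
over all norms in dimension $n\ge50$, and its order for each Schatten norm.

The Frobenius inequality is proved in Section \ref{sec:short} with the help of shorted
matrices. The remaining norms are governed by triangular truncation, which is the subject
of Sections \ref{sec:tri} and \ref{sec:apps}. An estimate for perturbations of low rank
is used there and proved in Section \ref{sec:rank}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
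\section{Preliminaries}
Standard facts on matrices are taken from \cite{bhatia}. We write $\M_n$ for the complex
$n\times n$ matrices, PSD for positive semidefinite, and UI for unitarily invariant.
A scalar $t$ also stands for $t\id$, and $x_+=\max(x,0)$. Eigenvalues $\lambda_j(X)$ and
singular values $\sigma_j(X)$ are listed in non-increasing order. The Schatten norms are
$\|X\|_p$ and the Ky Fan norms are $\|X\|_{(k)}=\sum_{j\le k}\sigma_j(X)$. By Ky Fan's
theorem, $|||X|||\le|||Y|||$ holds for all UI norms exactly when the weak majorization
$\sigma(X)\prec_w\sigma(Y)$ holds. For Hermitian $X,Y$ we put $\ip{X}{Y}=\trace XY$.
We shall often use that
\begin{equation}\label{eq:osc}
0\le X\le t,\quad 0\le Y\le t\quad\Longrightarrow\quad\|X-Y\|_\infty\le t.
\end{equation}

Let $\cF$ be the class of non-negative concave functions on $[0,\infty)$, and $\cG$ the
class of non-negative convex functions on $[0,\infty)$ that vanish at $0$. All these
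functions are non-decreasing. As in \cite{BU,kosem}, we build them from angle functions.
Put $\phi_t(x)=\min(x,t)$. Piecewise linear interpolation shows that, on any given finite
subset of $[0,\infty)$, functions $f\in\cF$ and $g\in\cG$ can be written as finite sums
\begin{equation}\label{eq:angle}
f(x)=f(0)+\sum_ic_i\phi_{t_i}(x),\qquad g(x)=\sum_ic_i'(x-t_i')_+,
\end{equation}
with $c_i,c_i',t_i'\ge0$ and $t_i>0$. Each inequality below evaluates $f$ or $g$ at
finitely many points, so (\ref{eq:angle}) may be assumed.

Ando's inversion argument \cite{ando} passes from $\cF$ to $\cG$. Adding $\varepsilon x$
to $g$ and finally letting $\varepsilon\to0$, we may suppose that $g\in\cG$ has an inverse
$f\in\cF$. Suppose $\sigma(f(A)-f(B))\prec_w c\,f(\sigma(A-B))$ for all PSD
$A,B\in\M_n$. Substitute $g(A),g(B)$ for $A,B$, divide by $c$, and apply $g$, which
preserves $\prec_w$. The result is
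\begin{equation}\label{eq:inv}
g(\sigma(A-B)/c)\prec_w\sigma(g(A)-g(B)).
\end{equation}

Given PSD $A,B\in\M_n$, we always write
$$
D=A-B=\sum_{j=1}^nd_je_je_j^*,\qquad D_k=\sum_{j>k}d_je_je_j^*,
$$
where the $e_j$ are orthonormal and $\sigma_j:=|d_j|$ is non-increasing. For $t\ge0$ we set
\begin{equation}\label{eq:Xt}
X_t=\phi_t(A)-\phi_t(B)=(t-B)_+-(t-A)_+=D-(A-t)_++(B-t)_+.
\end{equation}
By (\ref{eq:osc}), $\|X_t\|_\infty\le t$.

Finally, let $\circ$ be the entrywise product and $T_n\in\M_n$ the matrix with ones on
and below the diagonal and zeros above it. The norm of triangular truncation is
$$
K_n=\max\{\|T_n\circ Z\|_\infty:\ \|Z\|_\infty\le1\}.
$$
It is non-decreasing in $n$, and $K_n=\pi^{-1}\log n+O(1)$ \cite{ACN}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of eigenvalues of $f(A)-f(B)$ and $f(A-B)$\label{sec:eig}}
Let $E_A(t)$ be the spectral projector of $A$ for the interval $[t,\infty)$. Olson
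\cite{olson} introduced the spectral order: $B\preceq A$ if $E_B(t)\le E_A(t)$ for all
$t$. This holds when $A\ge\|B\|_\infty$, since then $E_A(t)=\id$ or $E_B(t)=0$ for each
$t$. It also holds for commuting $A\ge B$. The next theorem therefore contains
(\ref{eq:AA}) and its convex counterpart \cite[Corollary 1]{AA}.

\begin{theorem}\label{th:spec}
Let $A,B$ be PSD with $B\preceq A$. For all $f\in\cF$, $g\in\cG$ and all $k$,
\begin{align*}
0\le\lambda_k(f(A)-f(B))&\le\lambda_k(f(A-B)),\\
\lambda_k(g(A)-g(B))&\ge\lambda_k(g(A-B)).
\end{align*}
Conversely, if $f(A)-f(B)\ge0$ for all $f\in\cF$, then $B\preceq A$.
\end{theorem}
\textit{Proof.}
We have $X_t=\int_0^t(E_A(x)-E_B(x))\,dx$. The integrand is PSD and its integral over
$(0,\infty)$ is $D$. Hence $0\le X_t\le D$, and also $X_t\le t$. For a unit vector $v$
this gives
$$
0\le v^*X_tv\le\phi_t(v^*Dv),\qquad v^*(D-X_t)v\ge(v^*Dv-t)_+.
$$
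By (\ref{eq:angle}) and (\ref{eq:Xt}),
$$
0\le v^*(f(A)-f(B))v\le f(v^*Dv),\qquad v^*(g(A)-g(B))v\ge g(v^*Dv).
$$
As $f$ and $g$ are non-decreasing, the minimax principle yields the eigenvalue
inequalities. Conversely, $X_t\ge0$ means $(t-A)_+\le(t-B)_+$. Then
$\ker(t-B)_+\subseteq\ker(t-A)_+$, that is, $E_B(t)\le E_A(t)$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of norms $|||f(A)-f(B)|||$ and $|||f(|A-B|)|||$\label{sec:norms}}
From now on $A$ and $B$ are arbitrary PSD matrices in $\M_n$. After Ando's work, Mathias
\cite{mathias} showed that (\ref{eq:f}) holds on $\M_n$ whenever $f\ge0$ is matrix
monotone of order $n$ on $[0,\infty)$. Dinh, Ho, Le and Vo \cite{DHLV} proved
$$
\trace(A-B)(f(A)-f(B))\le\trace|A-B|f(|A-B|)
$$
for operator monotone $f\ge0$. Ricard \cite{ricard} extended both this and Ando's theorem,
still within the operator monotone and operator convex classes. He also noted that
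(\ref{eq:f}) fails for $f=\phi_1$ in the operator norm and in the trace norm. The
counterexamples in \cite{AA} likewise use the operator norm. This leaves room for the
following question.

\begin{question}
Is there a UI norm for which (\ref{eq:f}) holds for all $f\in\cF$, or (\ref{eq:g}) for
all $g\in\cG$?
\end{question}
The Frobenius norm has both properties. In fact a bilinear inequality holds, which also
extends the above trace inequality to all concave functions.

\begin{theorem}\label{th:frob}
For all PSD $A,B$ and all $f,h\in\cF$,
\begin{equation}\label{eq:bil}
\trace(f(A)-f(B))(h(A)-h(B))\le\trace f(|A-B|)\,h(|A-B|).
\end{equation}
For $f,h\in\cG$ the inequality is reversed. In particular, for $f\in\cF$ and $g\in\cG$,
$$
\|f(A)-f(B)\|_2\le\|f(|A-B|)\|_2,\qquad\|g(A)-g(B)\|_2\ge\|g(|A-B|)\|_2.
$$
\end{theorem}

There are no further examples.

\begin{theorem}\label{th:only}
Suppose that a UI norm on $\M_n$ satisfies (\ref{eq:f}) for all $f\in\cF$ and all PSD
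$A,B$, or satisfies (\ref{eq:g}) for all $g\in\cG$ and all PSD $A,B$. Then it is a
multiple of the Frobenius norm.
\end{theorem}

\begin{question}
What is the smallest factor that makes (\ref{eq:f}) true for all $f\in\cF$ and all UI
norms on $\M_n$?
\end{question}
For the operator norm, estimates of order $\log n$ are contained in the work of
Aleksandrov and Peller \cite{AP} on operator moduli of continuity. Audenaert \cite{aud}
gave Lipschitz-type bounds for concave functions that grow linearly in $n$. For a
different problem, concerning sums of matrices, Li \cite{li} has reduced the best constant
for concave functions to that of a linear inequality. Here, too, the answer is the norm of
a linear map, at least when $n\ge50$.

\begin{theorem}\label{th:Kn}
Let $\Gamma_n=\max(K_n,1.885)$, so that $\Gamma_n=K_n$ for $n\ge50$. For all PSD
$A,B\in\M_n$, all $f\in\cF$, $g\in\cG$ and all UI norms,
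\begin{align}
|||f(A)-f(B)|||&\le\Gamma_n\,|||f(|A-B|)|||,\label{eq:Kf}\\
|||g(A)-g(B)|||&\ge|||g(|A-B|/\Gamma_n)|||.\label{eq:Kg}
\end{align}
Neither statement holds with a constant smaller than $K_n$. For (\ref{eq:Kf}) this is so
even if one considers only the trace norm and $A\ge B$. For the operator norm, $K_n$ is
the best constant in (\ref{eq:Kf}) for every $n$, and
\begin{equation}\label{eq:Kop}
\|f(A)-f(B)\|_\infty\le f(K_n\|A-B\|_\infty).
\end{equation}
\end{theorem}
We have not been able to decide whether $K_n$ suffices for all UI norms when
$2\le n<50$. In that range the theorem only places the best constant between $K_n$ and
$\Gamma_n$.

\begin{question}
What can be said independently of the dimension?
\end{question}
For $x\in\R^n$ define the discrete Calder\'on operator by
$(\cS x)_j=\sum_ix_i/\max(i,j)$. The first two inequalities below are substitutes for
(\ref{eq:AA}) and its convex counterpart that need no hypothesis on $A$ and $B$.

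\begin{theorem}\label{th:cald}
There is an absolute constant $c$ such that, for all PSD $A,B$, all $f\in\cF$, $g\in\cG$
and all $j$,
\begin{align}
\sigma_j(f(A)-f(B))&\le f\bigl(c\,(\cS\sigma(A-B))_j\bigr),\label{eq:c1}\\
\sigma_j(g(|A-B|))&\le c\,\bigl(\cS\sigma(g(A)-g(B))\bigr)_j,\label{eq:c2}\\
\sigma(f(A)-f(B))&\prec_wc\,\cS\sigma(f(|A-B|)).\label{eq:c3}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:p}
For $1<p<\infty$ and for every UI norm on $\M_n$,
\begin{align*}
\|f(A)-f(B)\|_p&\le\frac{c\,p^2}{p-1}\,\|f(|A-B|)\|_p,\\
\|g(|A-B|)\|_p&\le\frac{c\,p^2}{p-1}\,\|g(A)-g(B)\|_p,\\
|||g(|A-B|)|||&\le c\,(1+\log n)\,|||g(A)-g(B)|||.
\end{align*}
\end{corollary}
\textit{Proof.}
By Hardy's inequality and its dual, $\cS$ has norm at most $p/(p-1)+p=p^2/(p-1)$ on
$\ell^p$. The row and column sums of $\cS$ are at most $1+\log n$, so
$\cS x\prec_w(1+\log n)x$ for $x\ge0$. Now use (\ref{eq:c3}) and (\ref{eq:c2}).
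\qed

We show in Section \ref{sec:apps} that all three factors have the optimal order.

The last question was left open in \cite[Section 4]{AA}.
\begin{question}
Does the theorem of Mathias have a counterpart for matrix convex functions of order $n$?
\end{question}
It does, as a short consequence of a theorem of Hein\"avaara \cite{hein}.

\begin{theorem}\label{th:nconv}
If $g\in\cG$ is matrix convex of order $n$, then (\ref{eq:g}) holds for all PSD
$A,B\in\M_n$ and all UI norms.
\end{theorem}
\textit{Proof.}
The case $n=1$ is scalar, so let $n\ge2$. Adding $\varepsilon x$, we may assume that
$g'>0$. Hein\"avaara's theorem states that $g$ is $C^2$ on $(0,\infty)$ and that the matrix
of second divided differences $(g[x_0,x_i,x_j])_{i,j=1}^n$ is PSD for all
$x_0,\ldots,x_n>0$. The point is that $x_0$ need not be one of $x_1,\ldots,x_n$.

Let $L_{ij}=g[x_i,x_j]>0$, and let the real numbers $c_i$ have sum zero. Since
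$(x_i-x_0)g[x_0,x_i,x_j]=L_{ij}-g[x_0,x_j]$,
$$
0\le\sum_{i,j}c_ic_j(x_i-x_0)(x_j-x_0)\,g[x_0,x_i,x_j]=\sum_{i,j}c_ic_j(x_j-x_0)L_{ij}.
$$
Dividing by $x_0\to\infty$ shows that $L$ is conditionally negative definite (compare
\cite{HS}, where convexity of higher order is assumed). By Schoenberg's theorem
\cite[Section 6.3]{HJ}, $(e^{-sL_{ij}})$ is PSD for $s>0$. Integrating over $s$ shows that
$(1/L_{ij})$ is PSD. This is the Loewner matrix of $f=g^{-1}$ at the points $g(x_i)$.
By Loewner's criterion and continuity at $0$, $f$ is matrix monotone of order $n$ on
$[0,\infty)$. The theorem of Mathias and (\ref{eq:inv}) with $c=1$ finish the proof.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shorted differences\label{sec:short}}
The matrix $X_s$ is a difference of two PSD matrices. We shall modify it, one rank at a
time, so that the largest eigenvalues of $D$ drop out of our estimates. The device is the
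shorted operator of Krein and of Anderson and Trapp \cite{AT}. Its two terms are shorted
along different sets of eigenvectors of $D$.

Fix $s>0$ and put $Y=(s-B)_+$ and $Z=(s-A)_+$. For $0\le k\le n$, let $P_k$ and $Q_k$ be
the orthogonal projectors onto the spans of
$$
\{Y^{1/2}e_j:\ j\le k,\ d_j>0\}\quad\mbox{and}\quad\{Z^{1/2}e_j:\ j\le k,\ d_j<0\},
$$
respectively. Define
$$
Y_k=Y^{1/2}(\id-P_k)Y^{1/2},\qquad Z_k=Z^{1/2}(\id-Q_k)Z^{1/2},\qquad W_k=Y_k-Z_k.
$$
Thus $W_0=X_s$.

\begin{proposition}\label{prop:short}
For $0\le k\le m\le n$ and $t\ge s$,
\begin{gather}
\|W_k\|_\infty\le s,\qquad\|W_k-W_m\|_\infty\le s,\qquad\rank(W_k-W_m)\le m-k,
\label{eq:W1}\\
\ip{W_k}{X_t}\le\ip{W_k}{D_k}.\label{eq:W2}
\end{gather}
\end{proposition}
\textit{Proof.}
We have $0\le Y_k,Z_k\le s$ and
$$
W_k-W_m=Y^{1/2}(P_m-P_k)Y^{1/2}-Z^{1/2}(Q_m-Q_k)Z^{1/2}.
$$
Here $P_m-P_k$ and $Q_m-Q_k$ are projectors whose ranks add up to at most $m-k$. Together
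with (\ref{eq:osc}) this proves (\ref{eq:W1}).

Since $t\ge s$, we have $Y^{1/2}(B-t)_+=0$ and $Z^{1/2}(A-t)_+=0$. By (\ref{eq:Xt}),
$$
\ip{W_k}{D-X_t}=\ip{Y_k}{(A-t)_+}+\ip{Z_k}{(B-t)_+}\ge0.
$$
Next let $j\le k$. If $d_j>0$ then $Y_ke_j=0$, and if $d_j<0$ then $Z_ke_j=0$. In either
case $d_j\,e_j^*W_ke_j\le0$. Summing over $j\le k$ gives $\ip{W_k}{D-D_k}\le0$. The two
inequalities combine to (\ref{eq:W2}).
\qed

\subsection{Proof of Theorem \ref{th:frob} for concave functions}
The constants $f(0)$ and $h(0)$ cancel on the left of (\ref{eq:bil}) and only increase the
right side. By (\ref{eq:angle}) and bilinearity it suffices to show, for $0<s\le t$, that
\begin{equation}\label{eq:goal}
\ip{X_s}{X_t}\le\sum_j\phi_s(\sigma_j)\phi_t(\sigma_j)
=kst+s\sum_{k<j\le m}\sigma_j+\|D_m\|_2^2,
\end{equation}
where $k$ counts the $\sigma_j>t$ and $m\ge k$ counts the $\sigma_j>s$. We start from the
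identity
\begin{equation}\label{eq:id}
\ip{X_s}{X_t}=\ip{X_s-W_k}{X_t-W_m}+\ip{W_k}{X_t}+\ip{W_m}{X_s}-\ip{W_k}{W_m}.
\end{equation}

Consider the first term. By (\ref{eq:W1}), $\|X_s-W_k\|_1\le ks$. As
$0\le\phi_t-\phi_s\le t-s$, (\ref{eq:osc}) gives $\|X_t-X_s\|_\infty\le t-s$, and so
$\|X_t-W_m\|_\infty\le t$ by (\ref{eq:W1}). The first term is therefore at most $kst$.

For the next two terms, introduce
$$
G=D_m+s\sum_{k<j\le m}\frac{d_j}{|d_j|}\,e_je_j^*,\qquad
\|G\|_2^2=\|D_m\|_2^2+(m-k)s^2.
$$
Then $\|D_k-G\|_1=\sum_{k<j\le m}(\sigma_j-s)$. By (\ref{eq:W2}) and
$\|W_k\|_\infty\le s$,
$$
\ip{W_k}{X_t}\le\ip{W_k}{G}+s\sum_{k<j\le m}(\sigma_j-s),\qquad
\ip{W_m}{X_s}\le\ip{W_m}{D_m}.
$$
Using $2\ip{U}{V}\le\|U\|_2^2+\|V\|_2^2$ twice, and then (\ref{eq:W1}),
\begin{align*}
\ip{W_k}{G}+\ip{W_m}{D_m}-\ip{W_k}{W_m}
&\le\tfrac12\bigl(\|G\|_2^2+\|D_m\|_2^2+\|W_k-W_m\|_2^2\bigr)\\
&\le\|D_m\|_2^2+(m-k)s^2.
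\end{align*}
Inserting these bounds in (\ref{eq:id}) gives (\ref{eq:goal}).
\qed

\subsection{Proof of Theorem \ref{th:frob} for convex functions}
Inversion is not available here, since it needs a majorization. Instead, let
$0\le s\le t$ and
$$
U=(A-s)_+-(B-s)_+,\qquad V=(A-t)_+-(B-t)_+.
$$
By (\ref{eq:angle}) it suffices to prove
$\ip{U}{V}\ge\sum_j(\sigma_j-s)_+(\sigma_j-t)_+$. Observe that
$$
U-V=\phi_{t-s}((A-s)_+)-\phi_{t-s}((B-s)_+).
$$
Apply (\ref{eq:bil}) to the PSD matrices $(A-s)_+$ and $(B-s)_+$, with $f(x)=x$ and
$h=\phi_{t-s}$. This gives
$$
\ip{U}{V}=\|U\|_2^2-\ip{U}{U-V}\ge\sum_j\sigma_j(U)\,(\sigma_j(U)-t+s)_+.
$$
Since $\|D-U\|_\infty=\|X_s\|_\infty\le s$, Weyl's inequality gives
$\sigma_j(U)\ge(\sigma_j-s)_+$. The function $x(x-t+s)_+$ is non-decreasing on
$[0,\infty)$, and its value at $(\sigma_j-s)_+$ is $(\sigma_j-s)_+(\sigma_j-t)_+$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
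\section{Triangular truncation\label{sec:tri}}
That the kink of the absolute value function behaves like triangular truncation is well
known; see Davies \cite{davies}. We need this principle with exact constants, and we need
a separate estimate for the part of $D$ that is too large for a Lipschitz bound.

Three facts about the multiplier norm
$\|M\|_{\circ}=\max\{\|M\circ Z\|_\infty:\|Z\|_\infty\le1\}$ will be used.
\begin{itemize}
\item[(a)] $\|M\|_\circ\le K$ if and only if $M_{ij}=p_i^*q_j$ for vectors with
$\|p_i\|,\|q_j\|\le\sqrt K$ \cite[Chapter 8]{paulsen}.
\item[(b)] Such a factorization implies $|||M\circ Z|||\le K|||Z|||$ for all UI norms
\cite{AHJ}.
\item[(c)] For Hermitian $M$, $\|M\|_\circ$ is the maximum of $\|M\circ zz^*\|_1$ over
unit vectors $z$ \cite[Corollary 1]{aud}.
\end{itemize}

\subsection{Small perturbations}
\begin{proposition}\label{prop:lip}
For PSD $A,B\in\M_n$, $t>0$ and every UI norm,
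$$|||\phi_t(A)-\phi_t(B)|||\le K_n|||A-B|||.$$
\end{proposition}
\textit{Proof.}
Write $A=U\diag(a_i)U^*$ and $B=V\diag(b_j)V^*$ with $U,V$ unitary and
$b_1\le\cdots\le b_n$. Let $F_\theta$ have $(i,j)$ entry $1$ if
$\theta a_i+(1-\theta)b_j<t$, and $0$ otherwise. Then
$\phi_t(a_i)-\phi_t(b_j)=(a_i-b_j)\int_0^1(F_\theta)_{ij}\,d\theta$, so that
$$
U^*X_tV=\int_0^1F_\theta\circ(U^*DV)\,d\theta.
$$
Each row of $F_\theta$ is zero or a row of $T_n$. Hence the factorization (a) of $T_n$
yields one of $F_\theta$ with the same bound $K_n$, and (b) applies.
\qed

For real $y_1,\ldots,y_n$ with $y_i+y_j\ne0$ for all $i,j$, let $F(y)$ have $(i,j)$ entry
$1$ if $y_i+y_j>0$, and $0$ otherwise.

\begin{proposition}\label{prop:lin}
Fix a UI norm on $\M_n$ and $\gamma>0$. Suppose that one of the following holds for all
PSD $A,B$:
\begin{itemize}
\item[(i)] $|||f(A)-f(B)|||\le\gamma|||f(|A-B|)|||$ for all $f\in\cF$;
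\item[(ii)] $|||g(|A-B|/\gamma)|||\le|||g(A)-g(B)|||$ for all $g\in\cG$;
\item[(iii)] $|||g(|A-B|)|||\le\gamma|||g(A)-g(B)|||$ for all $g\in\cG$.
\end{itemize}
Then $|||F(y)\circ H|||\le\gamma|||H|||$ for all such $y$ and all Hermitian $H$. If (i) is
assumed only for $A\ge B$, the conclusion holds for $H\ge0$.
\end{proposition}
\textit{Proof.}
Each hypothesis implies
\begin{equation}\label{eq:lip1}
|||\phi_1(A)-\phi_1(B)|||\le\gamma|||A-B|||.
\end{equation}
For (i) this follows from $\phi_1(x)\le x$. For (ii) and (iii), let $g$ be the inverse of
$f(x)=\phi_1(x)+\varepsilon x$, so that $g(x)\ge x/(1+\varepsilon)$. Apply the hypothesis
to $f(A),f(B)$ and let $\varepsilon\to0$.

Scale $y$ so that all $|y_i|<1$. For odd $N$, take $B=\diag(1-y_i^N)$ and
$A=B+\varepsilon H$. The function $\phi_1$ is smooth near the spectrum of $B$. Dividing
(\ref{eq:lip1}) by $\varepsilon\to0^+$, the Daleckii--Krein formula gives
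$|||L\circ H|||\le\gamma|||H|||$, where $L$ is the Loewner matrix of $\phi_1$ at $B$.
Its entry $L_{ij}$ is $1$ if $y_i,y_j>0$ and $0$ if $y_i,y_j<0$, while
$$
L_{ij}=L_{ji}=\frac{|y_i|^N}{|y_i|^N+|y_j|^N}\quad\mbox{if }y_i>0>y_j.
$$
Thus $L\to F(y)$ as $N\to\infty$.
\qed

\subsection{Large perturbations}
If $A-B$ has rank $r$, then $X_t$ is close to a matrix of rank $r$, however large $A-B$
may be. The proof is given in Section \ref{sec:rank}.

\begin{proposition}\label{prop:rank}
Let $A,B$ be PSD with $\rank(A-B)\le r$, and let $t>0$. Then
$\phi_t(A)-\phi_t(B)=R+E$, where $\rank R\le r$ and $\|E\|_1\le0.885\,tr$.
\end{proposition}

This lets us split off the singular values of $D$ that exceed $t$.

\begin{proposition}\label{prop:split}
Let $A,B\in\M_n$ be PSD and let $r$ be the number of $\sigma_j>t$. There are PSD
$A',B'\in\M_n$ with $A'-B'=D_r$ such that, for $r<k\le n$,
$$
\|X_t\|_{(k)}\le1.885\,tr+\|\phi_t(A')-\phi_t(B')\|_{(k-r)}.
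$$
\end{proposition}
\textit{Proof.}
Write $D-D_r=P-Q$ with $P,Q\ge0$ and $\rank P+\rank Q=r$. Put $A'=A+Q$ and $B'=B+P$, and
let $X'=\phi_t(A')-\phi_t(B')$. Applying Proposition \ref{prop:rank} to the pairs $(A,A')$
and $(B',B)$ gives $X_t=X'+R+E$ with $\rank R\le r$ and $\|E\|_1\le0.885\,tr$. The first
$r$ singular values of $X_t$ are at most $t$, and the others satisfy
$\sigma_{j+r}(X_t)\le\sigma_j(X'+E)$. Hence
$\|X_t\|_{(k)}\le tr+\|E\|_1+\|X'\|_{(k-r)}$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications of triangular truncation\label{sec:apps}}
\subsection{Proof of Theorem \ref{th:only}}
We may assume $n\ge2$. Let $\Phi$ be the symmetric gauge function of the norm. For
$y=(2,-1,2,\ldots,2)$, multiplication by $F(y)$ deletes the $(2,2)$ entry and changes
nothing else. By Proposition \ref{prop:lin} it is contractive on Hermitian matrices.

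Fix $\rho>0$ and $z\in\R^{n-2}$. For $0<\theta<\pi/2$ put $a=\rho\cos\theta$,
$b=\rho\sin\theta$ and $\psi(\theta)=\Phi(a,b,z)$. Consider
$$
H_\varepsilon=\begin{pmatrix}a-b&\sqrt{ab}\\ \sqrt{ab}&\varepsilon(a+b)\end{pmatrix}
\oplus\diag(z).
$$
Up to $O(\varepsilon^2)$, the first block has eigenvalues $a+\varepsilon b$ and
$-(b-\varepsilon a)$, and so has singular values $\rho\cos(\theta-\varepsilon)$ and
$\rho\sin(\theta-\varepsilon)$. As $F(y)\circ H_\varepsilon=H_0$, we obtain
$$
\psi(\theta)\le\psi(\theta-\varepsilon)+O(\varepsilon^2)
$$
for both signs of $\varepsilon$. Thus $\psi'=0$ wherever the derivative exists. Being
Lipschitz, $\psi$ is constant, so $\Phi(a,b,z)=\Phi(\sqrt{a^2+b^2},0,z)$. Repeated use of
this identity and of the symmetry of $\Phi$ gives $\Phi(x)=\|x\|_2\,\Phi(1,0,\ldots,0)$.
\qed

\subsection{Proof of Theorem \ref{th:Kn}}
Let $t>0$ and let $r$ be as in Proposition \ref{prop:split}. For $k\le r$ we have
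$\|X_t\|_{(k)}\le kt=\sum_{j\le k}\phi_t(\sigma_j)$. For $k>r$, Propositions
\ref{prop:split} and \ref{prop:lip} give
$$
\|X_t\|_{(k)}\le1.885\,tr+K_n\sum_{r<j\le k}\sigma_j
\le\Gamma_n\sum_{j\le k}\phi_t(\sigma_j).
$$
By (\ref{eq:angle}) and the triangle inequality,
$\|f(A)-f(B)\|_{(k)}\le\Gamma_n\sum_{j\le k}f(\sigma_j)$ for all $k$. This is
(\ref{eq:Kf}), and (\ref{eq:Kg}) follows from (\ref{eq:inv}). Likewise,
$\|X_t\|_\infty\le\min(t,K_n\sigma_1)=\phi_t(K_n\sigma_1)$ proves (\ref{eq:Kop}). The
right side of (\ref{eq:Kop}) is at most $K_nf(\sigma_1)$ by concavity.

For sharpness take $y_i=i-n/2-1/4$. Then $F=F(y)$ has ones exactly where $i+j>n$. It is
symmetric, and it is $T_n$ with the columns reversed. By (c) there is a unit vector $z$
with $\|F\circ zz^*\|_1=K_n$. Choose a Hermitian unitary $H$ with
$\ip{H}{F\circ zz^*}=K_n$. This quantity equals $z^*(F\circ H)z$, so
\begin{equation}\label{eq:ext}
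\|F\circ zz^*\|_1=K_n\|zz^*\|_1,\qquad\|F\circ H\|_\infty=K_n\|H\|_\infty.
\end{equation}
All the sharpness assertions now follow from Proposition \ref{prop:lin}.

It remains to check the threshold $50$. The matrix $(T_nT_n^*)^{-1}$ is a tridiagonal
second-difference matrix, and the singular values of $T_n$ are
$\bigl(2\sin\frac{(2j-1)\pi}{4n+2}\bigr)^{-1}$, $1\le j\le n$. Apply (b) in the trace norm
to the matrix with all entries $1/n$. This gives
\begin{equation}\label{eq:Klow}
K_n\ge\frac{\|T_n\|_1}{n}\ge\frac{2n+1}{\pi n}\sum_{j=1}^n\frac1{2j-1}.
\end{equation}
For $n=50$ the sum exceeds $2.937$, whence $K_{50}>1.888$.
\qed

\subsection{Proof of Theorem \ref{th:cald}}
We use the following result of Sukochev, Tulenov and Zanin \cite[Section 8]{STZ}, which
rests on the weak type estimate of \cite{CPSZ}. There is an absolute constant $c_0$ such
that, for Hermitian $A,B$ and every $h:\R\to\R$ with Lipschitz constant $\ell$,
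\begin{equation}\label{eq:STZ}
\sigma_j(h(A)-h(B))\le c_0\,\ell\,(\cS\sigma(A-B))_j\quad\mbox{for all }j.
\end{equation}
Put $c=c_0+1.885$.

Fix $j$ and let $x=c\,(\cS\sigma(D))_j$. Split the sum for $f$ in (\ref{eq:angle})
according to whether $t_i\le x$ or $t_i>x$. The first part contributes at most
$\sum_{t_i\le x}c_it_i$ to $f(A)-f(B)$ in operator norm. The second part has Lipschitz
constant $\sum_{t_i>x}c_i$. By Weyl's inequality and (\ref{eq:STZ}),
$$
\sigma_j(f(A)-f(B))\le\sum_{t_i\le x}c_it_i+x\sum_{t_i>x}c_i=f(x)-f(0).
$$
This proves (\ref{eq:c1}). For (\ref{eq:c2}), assume as before that $g$ is invertible, use
(\ref{eq:c1}) for $f=g^{-1}$ and the pair $g(A),g(B)$, and apply $g$ to both sides.

Since $\cS$ is linear and maps non-negative vectors to non-negative non-increasing ones,
it suffices to prove (\ref{eq:c3}) for $f=\phi_t$. Put $w=\phi_t(\sigma(D))$. As $w$ is
non-increasing, $w\le\cS w$ entrywise, and this settles the Ky Fan norms with $k\le r$.
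Let $k>r$. Then $tr\le\sum_{j\le k}w_j$ and $\sigma(D_r)\le w$ entrywise. Proposition
\ref{prop:split} and (\ref{eq:STZ}) give
$\|X_t\|_{(k)}\le(1.885+c_0)\sum_{j\le k}(\cS w)_j$.
\qed

\subsection{Optimality of Corollary \ref{cor:p}}
By (\ref{eq:ext}) and Proposition \ref{prop:lin}, the factor in the third inequality must
be at least $K_n$. Suppose that $\gamma$ is an admissible factor in one of the first two
inequalities, in all dimensions. Proposition \ref{prop:lin}, (\ref{eq:ext}) and H\"older's
inequality give $K_n\le\gamma n^{1-1/p}$ and $K_n\le\gamma n^{1/p}$. Take
$q=\max(p,p/(p-1))$ and $n=\lceil e^q\rceil$. Then $n^{1/q}\le e\sqrt2$, and
$K_n\ge q/\pi$ by (\ref{eq:Klow}). Hence
$$
\gamma\ge\frac{q}{13}\ge\frac1{26}\cdot\frac{p^2}{p-1}.
$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop:rank}\label{sec:rank}}
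By scaling we may take $t=1$. We write $\phi_1$ as an average of rational functions,
because these change the rank of a difference in a controlled way.

For $x\ge0$ let $y=(1-x)/(1+x)\in(-1,1]$. Then $\phi_1(x)=(1-y)/(1+|y|)$. From
$$
\int_0^\infty\frac{s^2\,ds}{(1+s^2)(y^2+s^2)}=\frac{\pi}{2(1+|y|)}
$$
we get
$$
\phi_1(x)=\frac2\pi\int_0^\infty u_s(y)\,\frac{ds}{1+s^2},\qquad
u_s(y)=\frac{s^2(1-y)}{y^2+s^2}={\rm Re}\,\frac{-s(s+i)}{y-is}.
$$
Let $S=2(\id+A)^{-1}-\id$ and $T=2(\id+B)^{-1}-\id$. These are Hermitian contractions with
$\rank(S-T)\le r$. Writing $\Delta u=u(S)-u(T)$, we have
\begin{equation}\label{eq:int}
X_1=\frac2\pi\int_0^\infty\Delta u_s\,\frac{ds}{1+s^2}.
\end{equation}
Here $\Delta u_s$ is the Hermitian part of $-s(s+i)N_s$, where
$$
N_s=(S-is)^{-1}-(T-is)^{-1}
$$
has rank at most $r$. In particular $\rank\Delta u_s\le2r$.

First let $0<s\le1$. For real $y$, the number $(y-is)^{-1}$ lies on the circle with centre
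$i/(2s)$ and radius $1/(2s)$. Hence $\|N_s\|_\infty\le1/s$, and
$$
\|\Delta u_s\|_1\le s\sqrt{1+s^2}\,\|N_s\|_1\le r\sqrt{1+s^2}.
$$

Next let $s>1$. We separate an affine part,
$$
u_s(y)=\frac{s^2}{1+s^2}(1-y)+v_s(y),\qquad
v_s(y)=\frac{(1-y)^2(1+y)}{1+s^2}\cdot\frac{s^2}{y^2+s^2}.
$$
On $[-1,1]$ we have $0\le(1-y)^2(1+y)\le32/27$. By (\ref{eq:osc}),
$\|\Delta v_s\|_\infty\le32/(27(1+s^2))$. Moreover $\Delta v_s$ differs from $\Delta u_s$
by a multiple of $S-T$, so it has rank at most $3r$. Therefore
$$
\|\Delta v_s\|_1\le\frac{32\,r}{9(1+s^2)}.
$$

Let $R$ be the contribution of the affine parts to (\ref{eq:int}). It is a multiple of
$S-T$, so $\rank R\le r$. The remainder $E=X_1-R$ satisfies
\begin{align*}
\|E\|_1&\le\frac{2r}\pi\left(\int_0^1\frac{ds}{\sqrt{1+s^2}}
+\frac{32}9\int_1^\infty\frac{ds}{(1+s^2)^2}\right)\\
&=r\left(\frac2\pi\log(1+\sqrt2)+\frac89-\frac{16}{9\pi}\right).
\end{align*}
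The last bracket equals $0.8841\ldots$, which is less than $0.885$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\bibitem{AP} A.B.~Aleksandrov and V.V.~Peller, Estimates of operator moduli of continuity,
J.\ Funct.\ Anal.\ \textbf{261} (2011), 2741--2796.
\bibitem{AT} W.N.~Anderson and G.E.~Trapp, Shorted operators II,
SIAM J.\ Appl.\ Math.\ \textbf{28} (1975), 60--71.
\bibitem{ando} T.~Ando, Comparison of norms $|||f(A)-f(B)|||$ and $|||f(|A-B|)|||$,
Math.\ Z.\ \textbf{197} (1988), 403--409.
\bibitem{AHJ} T.~Ando, R.A.~Horn and C.R.~Johnson, The singular values of a Hadamard
product: a basic inequality, Linear Multilinear Algebra \textbf{21} (1987), 345--365.
\bibitem{ACN} J.R.~Angelos, C.C.~Cowen and S.K.~Narayan, Triangular truncation and finding
the norm of a Hadamard multiplier, Linear Algebra Appl.\ \textbf{170} (1992), 117--135.
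\bibitem{aud} K.M.R.~Audenaert, Schur multiplier norms for Loewner matrices,
arXiv:1303.7365.
\bibitem{AA} K.M.R.~Audenaert and J.S.~Aujla, On norm sub-additivity and super-additivity
inequalities for concave and convex functions, arXiv:1012.2254.
\bibitem{bhatia} R.~Bhatia, \textit{Matrix Analysis}, Springer (1997).
\bibitem{BU} J.-C.~Bourin and M.~Uchiyama, A matrix subadditivity inequality for $f(A+B)$
and $f(A)+f(B)$, Linear Algebra Appl.\ \textbf{423} (2007), 512--518.
\bibitem{CPSZ} M.~Caspers, D.~Potapov, F.~Sukochev and D.~Zanin, Weak type commutator and
Lipschitz estimates: resolution of the Nazarov--Peller conjecture,
Amer.\ J.\ Math.\ \textbf{141} (2019), 593--610.
\bibitem{davies} E.B.~Davies, Lipschitz continuity of functions of operators in the
Schatten classes, J.\ London Math.\ Soc.\ (2) \textbf{37} (1988), 148--157.
\bibitem{DHLV} T.H.~Dinh, M.T.~Ho, C.T.~Le and B.K.~Vo, Two trace inequalities for
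operator functions, arXiv:1904.01961.
\bibitem{hein} O.~Hein\"avaara, Local characterizations for the matrix monotonicity and
convexity of fixed order, Proc.\ Amer.\ Math.\ Soc.\ \textbf{146} (2018), 3791--3799.
\bibitem{HS} F.~Hiai and T.~Sano, Loewner matrices of matrix convex and monotone
functions, J.\ Math.\ Soc.\ Japan \textbf{64} (2012), 343--364.
\bibitem{HJ} R.A.~Horn and C.R.~Johnson, \textit{Topics in Matrix Analysis},
Cambridge University Press (1991).
\bibitem{kosem} T.~Kosem, Inequalities between $\|f(A+B)\|$ and $\|f(A)+f(B)\|$,
Linear Algebra Appl.\ \textbf{418} (2006), 153--160.
\bibitem{li} X.~Li, Sharp concave-function transfer for Lee-type Schatten norm
inequalities, arXiv:2608.25989.
\bibitem{mathias} R.~Mathias, Concavity of monotone matrix functions of finite order,
Linear Multilinear Algebra \textbf{27} (1990), 129--138.
\bibitem{olson} M.P.~Olson, The selfadjoint operators of a von Neumann algebra form a
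conditionally complete lattice, Proc.\ Amer.\ Math.\ Soc.\ \textbf{28} (1971), 537--544.
\bibitem{paulsen} V.~Paulsen, \textit{Completely Bounded Maps and Operator Algebras},
Cambridge University Press (2002).
\bibitem{ricard} \'E.~Ricard, An extension of inequalities by Ando, arXiv:1907.02492.
\bibitem{STZ} F.~Sukochev, K.~Tulenov and D.~Zanin, The optimal range of the Calder\'on
operator and its applications, J.\ Funct.\ Anal.\ \textbf{277} (2019), 3513--3559.
\end{thebibliography}
\end{document}
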